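\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\begin{document}

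\title[Sharp bounds for the double jump]{Sharp bounds for the double jump in the reverse Littlewood--Offord problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be odd and let $\sigma$ be a uniformly random signed sum of $n$ unit vectors in $\RR^2$.
Hollom, Portier and Souza discovered that the least possible value of $\PP(\norm{\sigma}_2\le r)$ undergoes a double jump at $r=1$.
They asked for its exponential rate at $r=1$, and for its dependence on $\delta$ at $r=1+\delta$.
We answer both questions.
At $r=1$, the minimum is exactly $2^{-(n+3)/2}$ for every odd $n\ge5$.
At $r=1+\delta$, it has order $\sqrt{\delta}/n$, uniformly for $1/n\le\delta\le1$, whereas the earlier lower bound was exponentially small in $\delta^{-2}$.
Our proofs work in every normed plane: the lower bound $2^{-(n+3)/2}$ always holds, and $\sqrt\delta$ is replaced by the inverse of the modulus of smoothness.
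\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The study of how often a signed sum of vectors can be short began in 1943 with Littlewood and Offord~\cite{LO}.
For a sequence $V=(v_1,\dotsc,v_n)$ of vectors, write
\[
\sigma_V\coloneqq\eps_1v_1+\dotsb+\eps_nv_n,
\]
where, here and below, the $\eps_i$ are independent and uniform on $\{-1,1\}$.
Littlewood and Offord bounded from above the probability that $\sigma_V$ falls in a small ball.
Two years later, Erd\H{o}s~\cite{Erdos} sharpened their estimate and proposed a bound in the opposite direction.

\begin{conjecture}[Erd\H{o}s]
\label{conj:erdos}
For some $c>0$, every sequence $V$ of $n$ unit vectors in $\RR^2$ satisfies $\PP(\norm{\sigma_V}_2\le1)\ge c/n$.
\end{conjecture}

For even $n$ this fails, since an odd number of copies of each of two orthogonal vectors has no signed sum shorter than $\sqrt2$; see~\cite{Beck,CC}.
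Beck~\cite{Beck} proved the statement with radius $\sqrt2$.
He, Ju\v{s}kevi\v{c}ius, Narayanan and Spiro~\cite{HJNS} found an elementary proof of this, and conjectured that radius $1$ suffices when $n$ is odd.
In that case the probability is at least positive, by a theorem of Swanepoel~\cite{Swanepoel}; see also B\'ar\'any, Ginzburg and Grinberg~\cite{BGG}.

\begin{theorem}[Swanepoel]
\label{thm:swanepoel}
An odd number of unit vectors in a normed plane always has a signed sum of norm at most $1$.
\end{theorem}

Hollom, Portier and Souza~\cite{HPS} showed that Conjecture~\ref{conj:erdos} fails for odd $n$ too, but that it holds at every radius greater than $1$.
In their notation, let
\[
F_{2,r}(n)\coloneqq\min_{V\in(\mathbb{S}^1)^n}\PP\bigl(\norm{\sigma_V}_2\le r\bigr).
\]
Taking all the vectors equal shows that $F_{2,r}(n)=0$ for odd $n$ and $r<1$.
The next theorem gives the other two phases of their \emph{double jump}.
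The lower bounds are from~\cite{HPS}, and the upper bound is Sorkin's construction, which appears in Hollom and Sorkin~\cite{HS}.

\begin{theorem}[Hollom, Portier and Souza; Hollom and Sorkin]
\label{thm:known}
For each $\delta>0$ there is $c_\delta>0$ such that, for all odd $n$,
\[
\tfrac14(0.525)^n\le F_{2,1}(n)\le2^{-(n-1)/2}
\qquad\text{and}\qquad
F_{2,1+\delta}(n)\ge\frac{c_\delta}{n}.
\]
\end{theorem}

Two problems about this transition are posed in~\cite[Section~7]{HPS}.
The first asks whether $F_{2,1}(n)^{1/n}$ converges along odd $n$, and to what value.
We show that the limit is $1/\sqrt2$ by determining $F_{2,1}(n)$ exactly.

\begin{theorem}
\label{thm:exact}
For every odd $n\ge5$, we have
\[
F_{2,1}(n)=2^{-(n+3)/2}.
\]
Moreover, $F_{2,1+\delta}(n)$ takes the same value for all $0\le\delta\le100^{-n-2}$.
\end{theorem}

Thus $2m+1$ unit vectors always have at least $2^{m-1}$ signings with sum in the unit disc, and Sorkin's construction misses the optimum by a factor of exactly four.
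The two remaining values are $F_{2,1}(1)=1$ and $F_{2,1}(3)=1/4$.
For the latter, Theorem~\ref{thm:swanepoel} gives a signing and its negative, and the vertices of an equilateral triangle admit no others.

The second problem asks how the best constant $c_\delta$ behaves as $\delta\to0$.
The constant obtained in~\cite{HPS} is exponentially small in $\delta^{-2}$.
Our next result shows that the correct order is $\sqrt\delta$, even when $\delta$ decreases with $n$.

\begin{theorem}
\label{thm:sqrt}
There is an absolute constant $C$ such that, for all odd $n$ and $0<\delta\le1$,
\[
\frac{\sqrt\delta}{1300\,n}\le F_{2,1+\delta}(n)\le C\,\frac{\sqrt\delta+n^{-1/2}}{n}.
\]
\end{theorem}

These bounds match when $\delta\ge1/n$.
The lower bound stays sharp up to a power of $\log n$ for every polynomially small $\delta$, and its exponent $1/2$ stays correct well beyond that.

\begin{theorem}
\label{thm:small}
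There is an absolute constant $C$ such that, for all odd $n\ge3$, all integers $K\ge1$ and all $n^{-K}\le\delta\le1$,
\[
F_{2,1+\delta}(n)\le(CK\log n)^{K/2}\,\frac{\sqrt\delta}{n}.
\]
\end{theorem}

Taking $K=\lceil\log(1/\delta)/\log n\rceil$ here, we arrive at the following picture for large odd $n$:
\[
F_{2,1+\delta}(n)=
\begin{cases}
0&\text{if }\delta<0,\\
2^{-(n+3)/2}&\text{if }0\le\delta\le100^{-n-2},\\
\delta^{1/2+o(1)}/n&\text{if }\exp(-n^{o(1)})\le\delta\le1/n,\\
\Theta(\sqrt\delta/n)&\text{if }1/n\le\delta\le1.
\end{cases}
\]

\subsection{Regarding other norms}

Theorem~\ref{thm:swanepoel} holds for every norm on $\RR^2$, and our results extend to the same generality.
Let $\norm{\cdot}$ be a norm on $\RR^2$ with unit ball $B$, and let $F_{B,r}(n)$ be the minimum of $\PP(\norm{\sigma_V}\le r)$ over sequences of $n$ vectors of norm $1$.
The behaviour above the critical radius is governed by the \emph{modulus of smoothness}
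\[
\varrho(t)\coloneqq\max_{\norm x=\norm y=1}\frac{\norm{x+ty}+\norm{x-ty}}2-1.
\]
This function is convex and satisfies $\sqrt{1+t^2}-1\le\varrho(t)\le t$ for $t\ge0$, with equality on the left for the Euclidean norm; see Lindenstrauss~\cite{Lindenstrauss}.

\begin{theorem}
\label{thm:normed}
There is an absolute constant $C$ such that the following hold for every normed plane and every odd $n$.
\begin{enumerate}
\item We have $F_{B,1}(n)\ge2^{-(n+3)/2}$.
\item For all $0<t\le2$, we have
\[
\frac{t}{1800\,n}\le F_{B,1+\varrho(t)}(n)\le C\,\frac{t+n^{-1/2}}n.
\]
\end{enumerate}
\end{theorem}

Part (i) contains the lower bound in Theorem~\ref{thm:exact}.
Theorem~\ref{thm:sqrt} is the Euclidean case of part (ii) with $t=\sqrt{2\delta+\delta^2}$, since then $\varrho(t)=\delta$ and $\sqrt{2\delta}\le t\le\sqrt{3\delta}$.

\subsection{Related work}

Our lower bounds use the pairing method of~\cite{HJNS}, as do those of~\cite{HPS}.
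The proof of the bound $\frac14(0.525)^n$ starts from one short signed sum and finds about a seventh of the pairs whose signs can be flipped freely.
We show instead that, if the unpaired vector is chosen correctly, then a quarter of all the ways of flipping \emph{all} the pairs keep the sum in the unit ball.

To choose that vector, we work with the edges of the polygon spanned by the $\pm v_i$ and single out the direction of their alternating sum, as in~\cite{BGG}.
The resulting Lemma~\ref{lem:edges} was suggested by the clean inflection points of Thorbergsson and Umehara~\cite{TU}.
To count the flips, we split the pairs into two classes and take products of chains, a device that Katona~\cite{Katona} and Kleitman~\cite{Kleitman65} used for the forward problem in the plane.
Our constructions refine those of~\cite{HPS} and~\cite{HS}.

In higher dimensions, Zhao and Li~\cite{ZL} recently proved that $n$ unit vectors in Euclidean $\RR^d$ have a signed sum of length at most $\sqrt{d-1}$ whenever $n-d$ is odd.
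This answers a question from~\cite{HPS}, following partial progress in~\cite{HS}.

\subsection{Structure}

Section~\ref{sec:prelim} collects some standard tools.
We construct the pairing in Section~\ref{sec:pairing}, and use it in Section~\ref{sec:lower} to prove both lower bounds in Theorem~\ref{thm:normed}.
The constructions in Section~\ref{sec:constructions} complete the proofs of Theorems~\ref{thm:exact}, \ref{thm:small} and~\ref{thm:normed}.
Section~\ref{sec:discussion} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

We write $x_+=\max\{x,0\}$ and order $\{-1,1\}^m$ coordinatewise.
The inequality of Harris~\cite{Harris} and Kleitman~\cite{Kleitman66} states that $\abs{\cU\cap\cD}\le2^{-m}\abs\cU\abs\cD$ for every up-set $\cU$ and down-set $\cD$ in $\{-1,1\}^m$.
We need the following consequence, which is also a special case of a theorem of Erd\H{o}s, Herzog and Sch\"onheim~\cite{EHS}.

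\begin{proposition}
\label{prop:matching}
Let $m\ge1$ and $x_1,\dotsc,x_m\ge0$.
Then $\{-1,1\}^m$ can be partitioned into pairs $\{\eta^+,\eta^-\}$ such that $\eta^+\ge\eta^-$ and $\sum_k\eta^+_kx_k\ge0\ge\sum_k\eta^-_kx_k$.
\end{proposition}

\begin{proof}
Increase the $x_k$ slightly so that no signed sum vanishes and no non-zero signed sum changes sign.
A partition for the new numbers also works for the old ones.
The signings with positive sum now form an up-set $\cU$, the others form a down-set $\cD$, and $\abs\cU=\abs\cD=2^{m-1}$.
If $\cA\subseteq\cD$ generates the up-set $\cA^\uparrow$, then
\[
\abs\cA\le\abs{\cA^\uparrow\cap\cD}\le\tfrac12\abs{\cA^\uparrow}\le\abs{\cA^\uparrow\cap\cU}.
\]
By Hall's theorem, the elements of $\cD$ can be matched to distinct elements of $\cU$ above them.
\end{proof}

We also use the usual estimates for the simple random walk.

\begin{proposition}
\label{prop:binomial}
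Let $N\ge1$ and $E=\eps_1+\dotsb+\eps_N$.
For all $i\in\ZZ$ and $x\ge0$,
\[
\PP(E=i)\le N^{-1/2}\min\bigl\{1,2e^{-i^2/(4N)}\bigr\}
\qquad\text{and}\qquad
\PP(\abs E>x)\le2e^{-x^2/(2N)}.
\]
\end{proposition}

\begin{proof}
The second bound is Hoeffding's inequality.
The first follows from $\binom N{\lfloor N/2\rfloor}\le2^N/\sqrt N$ and the fact that, for $0\le i\le N-2$ with the parity of $N$,
\[
\frac{\PP(E=i+2)}{\PP(E=i)}=1-\frac{2i+2}{N+i+2}\le\exp\Bigl(-\frac{(i+2)^2-i^2}{4N}\Bigr).\qedhere
\]
\end{proof}

Finally, we fix coordinates adapted to a unit vector $v$ in a normed plane.
Choose a unit vector $v^*$ parallel to a supporting line of $B$ at $v$, so that $\norm{v+sv^*}\ge1$ for all $s\in\RR$.
Write each $z\in\RR^2$ as $z=\alpha(z)v+\beta(z)v^*$.
Then
\begin{equation}
\label{eq:coordinates}
\abs{\alpha(z)}\le\norm z
\qquad\text{and}\qquad
\abs{\beta(z)}\le\norm z+\abs{\alpha(z)}\le2\norm z.
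\end{equation}

\section{Pairing unit vectors in a normed plane}
\label{sec:pairing}

In this section and the next, $\norm\cdot$ is an arbitrary norm on $\RR^2$ with unit ball $B$.
Given a unit vector $v$, call a sequence $w_1,\dotsc,w_m$ \emph{admissible for $v$} if
\begin{equation}
\label{eq:admissible}
v+2\sum_{k\in I}w_k\in B\qquad\text{for every }I\subseteq[m].
\end{equation}
Every subsequence of an admissible sequence is admissible.
Our aim is the following strengthening of Theorem~\ref{thm:swanepoel}.

\begin{proposition}
\label{prop:pairing}
Any $2m+1$ unit vectors can be labelled $v_0,\dotsc,v_{2m}$, after negating some of them, so that the differences $w_k=v_{2k}-v_{2k-1}$, for $k\in[m]$, are admissible for $v_0$.
\end{proposition}

The factor $2$ in~\eqref{eq:admissible} matters because flipping the sign of $w_k$ moves a sum by $2w_k$.
To obtain it, we must choose $v_0$ with care, and the next lemma does this.

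\begin{lemma}
\label{lem:edges}
Let $n$ be odd, and let $a_i=\ell_i(\cos\phi_i,\sin\phi_i)$ for $i\in\ZZ$, where $\ell_{i+n}=\ell_i\ge0$, $\phi_i\le\phi_{i+1}$ and $\phi_{i+n}=\phi_i+\pi$.
Then there is an integer $j$ such that every linear functional $f$ on $\RR^2$ satisfies
\begin{equation}
\label{eq:edges}
\sum_{i=1}^n(-1)^{i-1}f(a_{j+i})_+\ge0.
\end{equation}
\end{lemma}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge3$.
Since $n$ is odd and $a_{i+n}=-a_i$, the sequence $(-1)^{i-1}a_i$ has period $n$.
Let $c$ be its sum over a period, and put $g(x)=\det(x,c)$.

For each $j$, the conclusion is preserved under limits, and only the residue of $j$ modulo $2n$ matters.
By perturbing first the angles and then the lengths, we may therefore assume that the $\phi_i$ are strictly increasing and that $g(a_i)\ne0$ for all $i$.

As $g(c)=0$, the partial sums $\sum_{i=1}^j(-1)^{i-1}g(a_i)$ have period $n$ in $j\ge0$.
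Choose $j$ to minimise them.
Adding $n$ if necessary, we may take $j$ even, and we shift the indices so that $j=0$.
This leaves $c$ unchanged, and for all $0\le l\le n$ we now have
\begin{equation}
\label{eq:partial}
\sum_{i=1}^l(-1)^{i-1}g(a_i)=-\sum_{i=l+1}^n(-1)^{i-1}g(a_i)\ge0.
\end{equation}
In particular $g(a_1)>0$, so $c$ has an argument $\psi$ with $\phi_1<\psi<\phi_1+\pi$.
Let $h$ be the largest index in $[n]$ with $\phi_h<\psi$.
For $1\le i\le h$ we have $\psi-\phi_i\in(0,\pi)$ and $g(a_i)>0$.
For $h<i\le n$ we have $\psi-\phi_i\in(-\pi,0)$ and $g(a_i)<0$.

Write $\Sigma(f)$ for the sum in~\eqref{eq:edges}.
Since $\Sigma(f)=\Sigma(-f)+f(c)$, it is enough to treat functionals with $f(c)\le0$.
Such a functional has the form $f(x)=\kappa g(x)-\kappa'\langle x,c\rangle$ with $\kappa'\ge0$.
Hence the ratios
\[
\lambda_i\coloneqq\frac{f(a_i)}{g(a_i)}=\kappa-\kappa'\cot(\psi-\phi_i)
\]
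are non-increasing on each of the ranges $1\le i\le h$ and $h<i\le n$, and
\[
\Sigma(f)=\sum_{i=1}^h(\lambda_i)_+\,(-1)^{i-1}g(a_i)-\sum_{i=h+1}^n(-\lambda_i)_+\,(-1)^{i-1}g(a_i).
\]
The weights $(\lambda_i)_+$ in the first sum are non-negative and non-increasing, so that sum is a non-negative combination of the initial sums in~\eqref{eq:partial}.
The weights $(-\lambda_i)_+$ in the second are non-negative and non-decreasing, so that sum is a non-negative combination of the final sums in~\eqref{eq:partial}.
The initial sums are non-negative and the final sums are non-positive, so $\Sigma(f)\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pairing}]
Put $n=2m+1$.
Negate and label the vectors so that $v_0,\dotsc,v_{n-1},-v_0,\dotsc,-v_{n-1}$ run anticlockwise around the boundary of $B$, with repetitions allowed, and extend the labels by $v_{i+n}=-v_i$.
The convex hull $P\subseteq B$ of these points is a centrally symmetric polygon, possibly a segment.
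By convexity, the vectors $a_i=v_i-v_{i-1}$ have the form required in Lemma~\ref{lem:edges}, where a zero vector is given the angle of the last non-zero vector before it.
After shifting the labels, we may assume that~\eqref{eq:edges} holds with $j=0$.

Let $f$ be a linear functional.
In one circuit of $P$, the value of $f$ rises from $-\max_Pf$ to $\max_Pf$ and falls back, so $\sum_{i=1}^n\abs{f(a_i)}=2\max_Pf$.
We also have $\sum_{i=1}^na_i=-2v_0$ and $w_k=a_{2k}$.
For every $I\subseteq[m]$, it follows from~\eqref{eq:edges} that
\[
f\Bigl(v_0+2\sum_{k\in I}w_k\Bigr)
\le f(v_0)+2\sum_{k=1}^mf(a_{2k})_+
\le f(v_0)+\sum_{i=1}^nf(a_i)_+
=\frac12\sum_{i=1}^n\abs{f(a_i)}=\max_Pf.
\]
As $f$ was arbitrary, $v_0+2\sum_{k\in I}w_k\in P\subseteq B$.
\end{proof}

\section{Lower bounds at and above the critical radius}
\label{sec:lower}

Fix a unit vector $v$, with coordinates $\alpha$ and $\beta$ as in~\eqref{eq:coordinates}.
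Let $w_1,\dotsc,w_m$ be admissible for $v$, where $m\ge0$, and put $W=\sum_{k=1}^m\eps_kw_k$.
Each value of $W$ is half the difference of two of the points in~\eqref{eq:admissible}, so
\begin{equation}
\label{eq:W}
W\in B.
\end{equation}

Call a point $z$ \emph{$r$-good} if $\norm{z+v}\le r$ or $\norm{z-v}\le r$, and simply \emph{good} if it is $1$-good.
We will find good points at the ends of segments that cross the line $\RR v$.

\begin{lemma}
\label{lem:crossing}
Suppose that $v+b\in B$.
If the segment $[z,z+b]$ meets $[-2v,2v]$, then one of its endpoints is good.
\end{lemma}

\begin{proof}
After translation by $v$ or $-v$, the segment contains a point $x=(2\lambda-1)v$ with $\lambda\in[0,1]$.
Its translated endpoints are $x+\mu b$ and $x-(1-\mu)b$ for some $\mu\in[0,1]$.
The ball $B$ contains $x$, as well as
\[
x+\lambda b=\lambda(v+b)-(1-\lambda)v
\qquad\text{and}\qquad
x-(1-\lambda)b=\lambda v-(1-\lambda)(v+b).
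\]
It therefore contains $x+\mu b$ if $\mu\le\lambda$, and $x-(1-\mu)b$ if $\mu\ge\lambda$.
\end{proof}

Next we group the values of $W$ into parallelograms that meet this line.
A \emph{cell} is a quadruple $(p,q,z,z')$ of points of $B$, not necessarily distinct, such that $\beta(p)\ge0\ge\beta(q)$ and
\begin{equation}
\label{eq:cell}
z=q+b=p+b',\qquad z'=p-b=q-b'
\end{equation}
for some $b,b'$ with $v+b\in B$ and $v+b'\in B$.
Each of its four sides $[p,z]$, $[q,z]$, $[p,z']$ and $[q,z']$ has the form considered in Lemma~\ref{lem:crossing}.
Points of a cell are always counted with multiplicity.

\begin{lemma}
\label{lem:cells}
The law of $W$ is an average of uniform distributions on cells.
\end{lemma}

\begin{proof}
Appending zero vectors changes neither admissibility nor the law of $W$.
We may thus split the indices into non-empty sets $J$ and $J'$, with $\beta(w_k)\ge0$ on $J$ and $\beta(w_k)\le0$ on $J'$.
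Apply Proposition~\ref{prop:matching} to the numbers $\abs{\beta(w_k)}$, separately on $J$ and on $J'$.
The products of a pair from $\{-1,1\}^J$ with a pair from $\{-1,1\}^{J'}$ partition the signings into sets of four.

Consider one such set.
Let $x^+,x^-$ be its two signed sums over $J$, and let $y^+,y^-$ be those over $J'$, so that
\[
\beta(x^+)\ge0\ge\beta(x^-)\qquad\text{and}\qquad\beta(y^+)\le0\le\beta(y^-).
\]
Since $\eta^+\ge\eta^-$ in each pair, both $b=x^+-x^-$ and $b'=y^+-y^-$ have the form $2\sum_{k\in I}w_k$.
By~\eqref{eq:admissible} and~\eqref{eq:W}, the points $p=x^++y^-$, $q=x^-+y^+$, $z=x^++y^+$ and $z'=x^-+y^-$ form a cell.
\end{proof}

\subsection{At the critical radius}

The exact constant comes from the following count.

\begin{lemma}
\label{lem:half}
At least two of the four points of every cell are good.
\end{lemma}

\begin{proof}
The sides of a cell lie in $B$.
A side that meets the line $\{\beta=0\}$ therefore meets $[-v,v]$, and has a good endpoint by Lemma~\ref{lem:crossing}.
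If $\beta(z)\ge0\ge\beta(z')$, this applies to the opposite sides $[q,z]$ and $[p,z']$, and we are done.
If $\beta(z)\le0\le\beta(z')$, it applies to $[p,z]$ and $[q,z']$.

Otherwise $\beta(z)$ and $\beta(z')$ have the same sign.
Exchanging $p$ with $q$, $b$ with $b'$ and $v^*$ with $-v^*$ preserves the definition of a cell, so we may assume that both are positive.
Now $[q,z]$ and $[q,z']$ both meet the line.
If $q$ is not good, then $z$ and $z'$ are both good.
It thus suffices to show that one of $z$ and $z'$ is good in any case.
Note that $\alpha(b)\le0$ and $\alpha(b')\le0$, by~\eqref{eq:coordinates} applied to $v+b$ and $v+b'$.

Suppose that $\alpha(q)\le0$.
The side $[q,z]$ meets the line at a point $q+\lambda b=-\tau v$, where $\lambda\in[0,1]$ and $\tau=-\alpha(q)-\lambda\alpha(b)\ge0$.
Hence
\[
z+(1+\tau)v=v+(1-\lambda)b\in B.
\]
As $z\in B$, convexity gives $z+v\in B$.

Suppose instead that $\alpha(q)>0$.
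The side $[q,z']$ meets the line at a point $q-\lambda b'=\tau v$, where $\lambda\in[0,1]$ and $\tau\ge0$.
Hence $-z'+(1+\tau)v=v+(1-\lambda)b'\in B$.
As $-z'\in B$, we obtain $-z'+v\in B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normed}(i)]
Let $n=2m+1$, label the vectors as in Proposition~\ref{prop:pairing}, and take $v=v_0$.
Negating and reordering the vectors does not affect the law of $\sigma_V$.
With probability $2^{-m}$, we have $\eps_{2k-1}=-\eps_{2k}$ for all $k\in[m]$.
Conditionally on this event, $\sigma_V$ is distributed as $\eps_0v+W$.
By Lemmas~\ref{lem:cells} and~\ref{lem:half}, the point $W$ is good with probability at least $1/2$, and then at least one value of $\eps_0$ puts the sum in $B$.
Therefore
\[
\PP(\norm{\sigma_V}\le1)\ge2^{-m-2}=2^{-(n+3)/2}.\qedhere
\]
\end{proof}

\subsection{Above the critical radius}

For a bound of order $1/n$, we must allow the two vectors of a pair to receive equal signs.
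Such pairs translate $W$.
We show that any translation in the following rectangle is harmless:
\[
R_t\coloneqq\{s\in\RR^2:\abs{\alpha(s)}\le1,\ \abs{\beta(s)}\le t/2\}.
\]

\begin{lemma}
\label{lem:shift}
Let $t>0$ and $r=1+\varrho(t)$.
For every $s\in R_t$, the point $W+s$ is $r$-good with probability at least $1/4$.
\end{lemma}

\begin{proof}
The two vectors $v\pm(t/2)v^*$ have norm at least $1$, and their norms add up to at most $2+2\varrho(t/2)$.
So each has norm at most $1+2\varrho(t/2)\le r$, since $\varrho$ is convex and $\varrho(0)=0$.
Thus $R_t\subseteq rB$, and every point with $\abs\alpha\le2$ and $\abs\beta\le t/2$ is $r$-good.

By Lemma~\ref{lem:cells}, it suffices to show that one of $p+s$, $z+s$ and $q+s$ is $r$-good for every cell $(p,q,z,z')$.
All three points satisfy $\abs\alpha\le2$, so we may assume that all three satisfy $\abs\beta>t/2$.
Since $\beta(p+s)\ge-t/2$ and $\beta(q+s)\le t/2$, this forces $\beta(p+s)>0>\beta(q+s)$.
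One of the segments $[p+s,z+s]$ and $[q+s,z+s]$ therefore meets $[-2v,2v]$, and Lemma~\ref{lem:crossing} gives a good endpoint.
\end{proof}

To estimate how often the translation lies in $R_t$, we use the collision argument of~\cite{HJNS}, with rectangles in place of squares.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:normed}(ii)]
Again let $n=2m+1$, label the vectors as in Proposition~\ref{prop:pairing}, and take $v=v_0$.
Put $\bar v_k=(v_{2k-1}+v_{2k})/2\in B$ and
\[
T=\sum_{k=1}^m\eps_{2k}\bar v_k,\qquad
T'=-\sum_{k=1}^m\eps_{2k-1}\bar v_k,\qquad
D=\{k\in[m]:\eps_{2k-1}=-\eps_{2k}\}.
\]
Then
\[
\sigma_V=\eps_0v+(T-T')+\sum_{k\in D}\eps_{2k}w_k.
\]
Condition on all the sums $\eps_{2k-1}+\eps_{2k}$.
This determines $D$ and $T-T'$, while $\eps_0$ and the $\eps_{2k}$ with $k\in D$ remain independent and uniform.
The sequence $(w_k)_{k\in D}$ is admissible for $v$, so Lemma~\ref{lem:shift} gives
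\begin{equation}
\label{eq:reduction}
\PP\bigl(\norm{\sigma_V}\le1+\varrho(t)\bigr)\ge\tfrac18\,\PP(T-T'\in R_t).
\end{equation}

The vectors $T$ and $T'$ are independent and identically distributed.
By~\eqref{eq:coordinates}, we have $\EE\,\alpha(T)^2\le n/2$ and $\EE\,\beta(T)^2\le2n$.
Chebyshev's inequality shows that, with probability at least $1/2$,
\[
\abs{\alpha(T)}\le\sqrt{2n}\qquad\text{and}\qquad\abs{\beta(T)}\le2\sqrt{2n}.
\]
Partition this region into $N$ rectangles $Q$, with sides at most $1$ in the $\alpha$-coordinate and at most $t/2$ in the $\beta$-coordinate.
As $t\le2$, we can take $N=\lceil2\sqrt{2n}\rceil\lceil8\sqrt{2n}/t\rceil\le56n/t$.
By the Cauchy--Schwarz inequality,
\[
\PP(T-T'\in R_t)\ge\sum_Q\PP(T\in Q)^2\ge\frac1{4N}\ge\frac t{224\,n}.
\]
Together with~\eqref{eq:reduction}, this gives the lower bound $t/(1792\,n)$.
\end{proof}

\section{Matching constructions}
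\label{sec:constructions}

We now prove the upper bounds.
Section~\ref{subsec:three} treats all norms at once, while Sections~\ref{subsec:exact} and~\ref{subsec:scales} concern the Euclidean plane.
All implicit constants are absolute.

\subsection{Three directions}
\label{subsec:three}

The counterexample in~\cite{HPS} consists of copies of two nearby vectors and of a third vector parallel to their difference.
We use the same shape, with the distance between the first two vectors tuned to the radius.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:normed}(ii)]
By increasing $C$, we may assume that $n$ is large.
If $t>1/10$, take about $n/2$ copies each of a unit vector $v$ and of $v^*$.
Since $1+\varrho(t)\le3$, the event in question forces $\abs{\alpha(\sigma_V)}\le3$ and $\abs{\beta(\sigma_V)}\le6$.
This has probability $O(1/n)$ by Proposition~\ref{prop:binomial}, which is enough.

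Now let $t\le1/10$ and put $\delta=\varrho(t)\in(0,t]$.
Choose unit vectors $x,y$ such that the numbers $A_\pm=\norm{x\pm ty}$ add up to $2+2\delta$, and let $u_\pm=(x\pm ty)/A_\pm$.
Then $\norm{u_\pm-x}\le2t$, and the segment $[u_-,u_+]$ contains the point
\[
\frac{A_+u_++A_-u_-}{A_++A_-}=\frac x{1+\delta},
\]
whose norm is at most $1-\delta/2$.
In particular $h\coloneqq\norm{u_+-u_-}$ satisfies $0<h\le4t\le2/5$.

Put $e=(u_+-u_-)/h$ and $G(s)=\norm{u_++se}$.
The function $G$ is convex and $1$-Lipschitz.
It equals $1$ at $-h$ and at $0$, and is at most $1-\delta/2$ somewhere in between.
Consequently,
\begin{equation}
\label{eq:chord}
G(s)\ge3/5\ \text{ for all }s,\qquad\text{and}\qquad G(s)>1+\delta\ \text{ if }\abs s>3h.
\end{equation}

Let $V$ consist of $n/3+O(1)$ copies of each of $u_+$, $u_-$ and $e$, the number of copies of $e$ being even.
Write $E_+$, $E_-$ and $E_0$ for the sums of the corresponding signs.
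Then
\[
\sigma_V=(E_++E_-)u_++(E_0-hE_-)e,
\]
where $E_++E_-$ is odd and $E_0$ is even.
By~\eqref{eq:chord}, the inequality $\norm{\sigma_V}\le1+\delta$ forces $E_++E_-=\pm1$ and $\abs{E_0-hE_-}\le3h$.
In particular, $E_-$ lies within distance $3$ of $2l/h$ for some $l\in\ZZ$.
For each $l$ this allows at most seven values, all of absolute value at least $4\abs l/(5h)$.
By Proposition~\ref{prop:binomial}, the probability that $E_-$ takes such a value is at most
\[
O(n^{-1/2})\sum_{l\in\ZZ}\exp\Bigl(-\frac{l^2}{7h^2n}\Bigr)=O(n^{-1/2}+h).
\]
Given $E_-$, each of $E_+$ and $E_0$ must take one of at most two values, which happens with probability $O(1/n)$.
As $h\le4t$, the result follows.
\end{proof}

\subsection{The exact minimum}
\label{subsec:exact}

Sorkin's construction~\cite{HS} places pairs of equal vectors at geometrically decreasing angles.
The next lemma is the calculation behind it, extended to allow larger multiplicities.
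For $M\ge1$, put
\[
\lambda=\frac1{10M},\qquad e_1=(1,0),\qquad u_j=\bigl(\sqrt{1-\lambda^{2j}},\,\lambda^j\bigr)\quad(j\ge0).
\]

\begin{lemma}
\label{lem:lacunary}
Let $z=ke_1+2\sum_{i=0}^Jk_iu_i$, where $k$ is an odd integer and the $k_i$ are integers with $\abs{k_i}\le M$, not all zero.
If $j$ is the least index with $k_j\ne0$, then $\norm z_2^2\ge1+k_j^2\lambda^{2j}$.
\end{lemma}

\begin{proof}
Write $z=(z_1,z_2)$.
We have $\sum_{i>j}\abs{k_i}\lambda^i\le\lambda^j/9$, so $\abs{z_2}\ge\frac{16}9\abs{k_j}\lambda^j$ and $z_2^2\ge3.16\,k_j^2\lambda^{2j}$.
This already suffices when $j=0$.

Let $j\ge1$.
We have $\sum_{i>j}\abs{k_i}\lambda^{2i}\le\lambda^{2j}/99$, and $1-\sqrt{1-x}\le0.51x$ for $0\le x\le0.01$.
Thus $z_1$ differs from the odd integer $k+2\sum_ik_i$ by at most $1.04\abs{k_j}\lambda^{2j}$.
It follows that $z_1^2\ge2\abs{z_1}-1\ge1-2.08\,k_j^2\lambda^{2j}$.
Adding the two estimates proves the lemma.
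\end{proof}

We gain a factor of four over~\cite{HS} by splitting two of the pairs, in such a way that the two differences have equal first coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $n=2m+1$ with $m\ge2$, and put $\zeta=10^{-n-2}$.
By Theorem~\ref{thm:normed}(i) and monotonicity in the radius, it is enough to find $V$ with $\PP(\norm{\sigma_V}_2\le1+\zeta^2)\le2^{-m-2}$.

Take $M=1$, and start from $e_1$ together with two copies of each of $u_1,\dotsc,u_m$.
For $j=1,2$, the vector
\[
w_j=\zeta\bigl(-1,\sqrt{100^j-1}\bigr)
\]
is orthogonal to $u_j$ and has length $10^j\zeta$.
Form $V$ by replacing the two copies of $u_j$, for $j=1,2$, with the unit vectors
\[
\sqrt{1-\norm{w_j}_2^2/4}\;u_j\pm w_j/2.
\]
Each of these is within $10^j\zeta$ of $u_j$, so every signed sum moves by at most $220\zeta$.

Suppose that the two vectors of some pair receive equal signs.
By Lemma~\ref{lem:lacunary}, the sum before the replacement has length at least
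\[
\sqrt{1+100^{-m}}=\sqrt{1+1000\zeta}\ge1+400\zeta,
\]
so $\norm{\sigma_V}_2>1+\zeta^2$.
The remaining event, that every pair receives opposite signs, has probability $2^{-m}$.
On this event, $\sigma_V$ is equally likely to be, up to sign, any of the four points $e_1\pm w_1\pm w_2$.
The point $e_1-w_1-w_2$ has first coordinate $1+2\zeta$.
The two points $e_1\pm(w_1-w_2)$ have first coordinate $1$, and second coordinate larger than $2\zeta$ in absolute value.
So three of the four points have length greater than $1+\zeta^2$, as required.
\end{proof}

\subsection{Several scales}
\label{subsec:scales}

For intermediate radii, we use fewer directions and many copies of each.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
If $n<20K$, the claimed bound is at least $(C/20)^{K/2}/(20K)$, which exceeds $1$ when $C$ is large.
So assume that $n\ge20K$, and put
\[
M=\sqrt{n\log n},\qquad t=\sqrt{2\delta+\delta^2},\qquad q=\Bigl\lfloor\frac n{2K+4}\Bigr\rfloor\ge\frac n{12K}.
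\]
Let $J\ge0$ be the least integer with $\lambda^J\le t$.
Since $\lambda^K\le n^{-K/2}\le\sqrt\delta$, we have $J\le K$.
Let $V$ contain $2q$ copies of each of $u_0,\dotsc,u_J$, and let all its other vectors equal $e_1$.
The number of copies of $e_1$ is odd and at least $2q$.
Thus $\sigma_V=ke_1+2\sum_{j=0}^Jk_ju_j$, where $k,k_0,\dotsc,k_J$ are independent integers and $k$ is odd.

By Proposition~\ref{prop:binomial}, the probability that some $\abs{k_j}$ exceeds $M$ is at most
\[
2(J+1)e^{-M^2/q}\le2n^{-2K-3}\le\sqrt\delta/n.
\]
Suppose that this does not happen, and that $\norm{\sigma_V}_2^2\le(1+\delta)^2=1+t^2$.
Lemma~\ref{lem:lacunary} forces $k_j=0$ for $j<J$ and $\abs{k_J}\le t\lambda^{-J}$.
This leaves at most $3t\lambda^{-J}$ values for $k_J$.
For each of them there are at most three values for $k$, as $1+\delta\le2$.
By Proposition~\ref{prop:binomial} again, these outcomes have total probability at most
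\[
9t\lambda^{-J}(2q)^{-(J+2)/2}
=\frac{9t}{2q}\Bigl(\frac{100\,n\log n}{2q}\Bigr)^{J/2}
\le\frac{54Kt}n\,(600K\log n)^{K/2}.
\]
Since $t\le\sqrt{3\delta}$ and $K\le2^K$, the theorem follows.
\end{proof}

\section{Discussion and open problems}
\label{sec:discussion}

We have determined $F_{2,1+\delta}(n)$ exactly for $0\le\delta\le100^{-n-2}$, and up to a constant factor for $1/n\le\delta\le1$.
Between these ranges our bounds do not match up to constants.
We do not know whether the logarithmic factors in Theorem~\ref{thm:small} are needed, or what the right power of $\delta$ is once $\log(1/\delta)$ is a power of $n$.

\begin{question}
What is the order of $F_{2,1+\delta}(n)$ for odd $n$ and $100^{-n-2}<\delta<1/n$?
In particular, does $nF_{2,1+\delta}(n)/\sqrt\delta$ tend to infinity as $\delta n\to0$?
\end{question}

The constants in Theorem~\ref{thm:sqrt} have not been optimised, and our argument does not identify the best one.

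\begin{question}
Does $\delta^{-1/2}\liminf nF_{2,1+\delta}(n)$, with the lower limit taken over odd $n$, converge as $\delta\to0$?
If so, what is its limit?
\end{question}

Finally, let $F_{d,r}(n)$ be the analogous minimum for unit vectors in Euclidean $\RR^d$.
By the theorem of Zhao and Li~\cite{ZL}, the critical radius is $\sqrt{d-1}$ when $n-d$ is odd.
Proposition~\ref{prop:pairing} depends on the cyclic order of the vectors, so our proof does not extend to $d\ge3$.

\begin{question}
Let $d\ge3$.
Is $F_{d,\sqrt{d-1}+\delta}(n)=\Theta_d(\sqrt\delta\,n^{-d/2})$ whenever $n-d$ is odd and $1/n\le\delta\le1$?
\end{question}

\end{document}
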